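\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate,tikz}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\eps}{\epsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}

\title[Classification of Semigraphical Translators]{A Short Proof of the Classification of Semigraphical Translators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mart\'in, S\'aez, Tsiamis, and White finished the classification of semigraphical translators in $\RR^3$ by showing that pitchforks and translating helicoids are determined by their widths and that the ``yeti'' does not exist. We deduce all three results from one theorem about tangencies between translating graphs. A small rotation reduces that theorem to the maximum principle on a bounded triangle.
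\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A {\bf translator} is a surface in $\RR^3$ that moves downward with unit speed under mean curvature flow. Equivalently, it is minimal in Ilmanen's metric $e^{-z}\delta_{ij}$ \cite{Ilm}. For the graph of a function $u(x,y)$, the condition is
\begin{equation}\label{pde}
 \sum_{i,j}\left(\delta_{ij}-\frac{u_iu_j}{1+|Du|^2}\right)u_{ij}=-1,
\end{equation}
and by a {\bf solution} we always mean a smooth solution of~\eqref{pde}.

Following Hoffman, Mart\'in, and White \cite{HMW2}, we call a smooth, connected, complete, properly embedded translator {\bf semigraphical} if it contains a nonempty discrete family of vertical lines whose removal leaves a graph over part of the $xy$-plane. Our purpose is to give a simpler proof of the following theorem of Mart\'in, S\'aez, Tsiamis, and White \cite{MSTW}.

\begin{theorem}\label{main}
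Every semigraphical translator in $\RR^3$ belongs to one of five families:
\begin{enumerate}[\upshape (1)]
\item the Scherk translators, which are doubly periodic;
\item the Scherkenoids, which are singly periodic;
\item the translating helicoids, which are singly periodic;
\item the pitchforks;
\item the tridents, which are singly periodic.
\end{enumerate}
Moreover, modulo isometries of $\RR^3$,
\begin{enumerate}[\upshape (i)]
\item the width determines a translating helicoid or a pitchfork,
\item the period determines a trident, and
\item the width and the angle determine a Scherk translator or a Scherkenoid.
\end{enumerate}
\end{theorem}

Like \cite{MSTW}, we start from the partial classification in \cite{HMW1,HMW2}. To state it, let $0<w\le\infty$ and let $Z$ be the $z$-axis. We say that a solution $u:\RR\times(0,w)\to\RR$ is {\bf admissible of width $w$} if the following conditions hold.
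\begin{enumerate}[(A1)]
\item $u(x,0)=-\infty$ for $x<0$, and $u(x,0)=+\infty$ for $x>0$.
\item If $w<\infty$, there is an $a\in[-\infty,\infty)$ such that $u(x,w)=+\infty$ for $x<a$, and $u(x,w)=-\infty$ for $x>a$.
\item The closure of the graph of $u$ is a smooth surface with boundary. Its boundary is $Z$, together with the vertical line through $(a,w)$ when $w$ and $a$ are finite.
\end{enumerate}
Here a boundary value is the limit of $u$ at the boundary point in question. Repeated Schwarz reflection in the boundary lines extends the graph to a complete translator. That translator is a {\bf translating helicoid} if $w$ and $a$ are finite, a {\bf pitchfork} if $w$ is finite and $a=-\infty$, and a {\bf yeti} if $w=\infty$.

\begin{theorem}[Hoffman--Mart\'in--White]\label{known}
\leavevmode
\begin{enumerate}[\upshape (a)]
\item Up to isometry, a semigraphical translator is a Scherk translator, a Scherkenoid, a trident, a translating helicoid, a pitchfork, or a yeti \cite[Theorem~34]{HMW2}.
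\item For each angle $\alpha\in(0,\pi)$ and each width $w\in(0,\infty)$ there is, up to isometry, exactly one Scherk translator (if $w<\pi$) or Scherkenoid (if $w\ge\pi$) \cite[\S2]{HMW1}. For each period there is exactly one trident \cite[Theorem~1]{HMW2}.
\item Translating helicoids of width $w$ exist precisely when $w<\pi$, and pitchforks of width $w$ exist precisely when $w\ge\pi$ \cite[Theorems~11.1 and~12.1]{HMW1}.
\end{enumerate}
\end{theorem}

Those papers left three conjectures open: uniqueness of pitchforks, uniqueness of translating helicoids, and nonexistence of the yeti. We prove the first two in Theorem~\ref{unique} and the third in Theorem~\ref{yeti}. Together with Theorem~\ref{known}, this gives Theorem~\ref{main}.

In \cite{MSTW}, the two uniqueness results (first treated in \cite{MST}) rest on Morse--Rad\'o theory, on an angular maximum principle, and on the description in \cite{HMW1} of the Gauss images and the ends of the surfaces. The yeti is excluded by a separate argument. It finds a curve along which the gradient is bounded, propagates the bound, passes to a limit, and invokes the classification of complete graphical translators \cite{HIMW}. Our proofs of the three conjectures need none of these ingredients. Apart from textbook facts about elliptic equations, they use only a standard curvature estimate, recalled in \S\ref{boundary-section}.

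Here is the idea. Each conjecture reduces to showing that $u-g$ has no saddle point, where $u$ and $g$ are solutions on overlapping horizontal strips. The difficulty is that the overlap has two ends. Turning $g$ slightly counterclockwise closes the left end, and a saddle survives the turn. On the resulting triangle, the saddle forces a component of a sublevel set to reach far to the right. Turning $g$ clockwise closes the right end instead, and yields an inequality that forbids such a component.

Several of the devices are borrowed. Translating one solution until it is tangent to another, and then examining the level set through the point of tangency, is the Rad\'o-type method of \cite[\S4]{HMW1}. Our treatment of corners and vertical lines follows Proposition~4.2 there. The comparison of a yeti with a tangent grim reaper comes from \cite[\S5]{MSTW}. Lemma~\ref{tilt} is a uniform version of Claim~1 in that section, which goes back to Chini's rotated barriers \cite{Chi}. Rotated strips also underlie the rotational maximum principle of \cite{MST}. What we add is the rotation of $g$ \emph{before} the level set is examined, and the covering argument in Theorem~\ref{no-path}, which replaces the asymptotic analysis of the ends.

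\section{A Maximum Principle on Half-Strips}\label{strip-section}

Solutions are real analytic, and they remain solutions under rigid motions of the plane and addition of constants. The difference of two solutions satisfies a linear elliptic equation with no zeroth-order term, so it obeys the maximum principle \cite[Chapters~3 and~10]{GT}. For $\sigma\ge0$ and $\kappa=\sqrt{1+\sigma^2}$, the {\bf tilted grim reaper}
\[
 \gamma_\sigma(x,y)=\sigma x+\kappa^2\log\cos(y/\kappa),\qquad |y|<\pi\kappa/2,
\]
is a solution with boundary value $-\infty$.

Throughout this section, $b<0<c<w\le\infty$, and
\[
 u:\RR\times(0,w)\to\RR,\qquad g:\RR\times(b,c)\to\RR
\]
are solutions such that, for some $x_0$,
\begin{equation}\label{right-end}
 u(x,0)=+\infty\quad\text{and}\quad g(x,c)=-\infty\qquad\text{for } x\ge x_0-1.
\end{equation}
We fix $\delta$ with $0<\delta<\min\{1,-b,c,w-c\}$.

\begin{lemma}\label{tilt}
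There is a constant $C\ge0$ such that
\[
 g(q)\le u(p)+C
\]
whenever $x(p)\ge x_0$, $|p-q|\le\delta$, and both sides are defined.
\end{lemma}

\begin{proof}
By~\eqref{right-end}, $g$ is bounded above on $Q=[x_0-\delta,x_0+c+2\delta]\times[-\delta,c)$, and $u$ is bounded below on $I=\{x_0\}\times(0,c+\delta]$. Choose $C\ge0$ with $C\ge\sup_Qg-\inf_Iu$.

Fix a vector $v$ with $|v|\le\delta$, and put $\tilde g=g(\cdot+v)$ and $c'=c-y(v)$. We must show that $u-\tilde g\ge-C$ on $S=[x_0,\infty)\times(0,c')$.

For $0<\theta<\pi/2$, let $\Delta_\theta$ be the closed triangle with vertices $(x_0,c')$, $(x_0,0)$, and $(x_0+c'\cot\theta,0)$. Let $\rho_\theta$ be counterclockwise rotation by $\theta$ about $(x_0,c')$. It maps $\Delta_\theta$ into $\overline S$, the hypotenuse into $\{y=c'\}$, and the vertical side into $[x_0,x_0+c']\times[0,c']$. Hence $u-\tilde g\circ\rho_\theta$ is at least $-C$ on the vertical side, and it tends to $+\infty$ at every point of the other two sides. By the maximum principle, it is at least $-C$ inside $\Delta_\theta$. Now let $\theta\to0$.
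\end{proof}

\begin{theorem}\label{no-path}
If $R$ is sufficiently large, then no path $\Gamma$ in $[x_0,R]\times(0,w)$ from $\{x=x_0\}$ to $\{x=R\}$ has the following property:
\begin{equation}\label{below}
 \text{for each $p\in\Gamma$ there is a $p'$ with $|p-p'|\le\delta/2$ and $u(p)\le g(p')+1$.}
\end{equation}
\end{theorem}

\begin{proof}
Suppose that $R\ge x_0+1$ and that $\Gamma$ is such a path. The constants below do not depend on $R$ or $\Gamma$. If $p,q\in\Gamma$ and $|p-q|\le\delta/2$, then $|p-q'|\le\delta$, so Lemma~\ref{tilt} gives
\[
 u(q)\le g(q')+1\le u(p)+C+1.
\]
The path lies in $[x_0,R]\times(0,c+\delta/2)$, which can be covered by at most $N(R-x_0)$ sets of diameter $\delta/2$, for a constant $N$. Thus the interval $u(\Gamma)$ is covered by at most $N(R-x_0)$ intervals of length $C+1$. At the initial point of $\Gamma$ we have $u\le\sup_Qg+1$, with $Q$ as in the preceding proof. Therefore
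\begin{equation}\label{linear}
 u\le C_1(R-x_0)\quad\text{on }\Gamma.
\end{equation}

Now fix $\sigma>C_1$ so large that $\pi\kappa>c+\delta$. Translate $\gamma_\sigma$ in the $y$-direction so that the upper edge of its strip is $\{y=c+\delta\}$. The lower edge is then below the $x$-axis, so Lemma~\ref{tilt} applies with this grim reaper in place of $g$. Taking $q=p$ in the lemma, we get
\[
 u\ge\sigma x-C_2\quad\text{on }[x_0,\infty)\times(0,c+\delta/2).
\]
For large $R$, this contradicts~\eqref{linear} at the final point of $\Gamma$.
\end{proof}

\section{The Normal Vector Near the Boundary}\label{boundary-section}

We need a special case of the curvature estimate \cite[Theorem~A.3]{HMW1}: \emph{if the closure of the graph of a solution on a convex open set is a smooth surface bounded by finitely many vertical lines, then its second fundamental form is bounded.} We use it to check two local facts about the upward unit normal $\nu=(-Du,1)/\sqrt{1+|Du|^2}$. Both are familiar from \cite{HMW1,HMW2}.

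\begin{lemma}\label{normal}
Let $u$ be admissible.
\begin{enumerate}[\upshape (a)]
\item If $p$ tends to a boundary point at which $u=-\infty$, then $\nu(p)$ tends to the outward unit normal of the domain.
\item For all large $\sigma$ there are points $p_\sigma$ such that $Du(p_\sigma)=(\sigma,0)$ and $\det D^2u(p_\sigma)\ne0$, and such that $p_\sigma\to(0,0)$ as $\sigma\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M$ be the closure of the graph, with second fundamental form $|A|\le\Lambda$. A unit-speed geodesic $\alpha$ of $M$ continues until it reaches $\partial M$, and
\begin{equation}\label{geodesic}
 |\alpha(s)-\alpha(0)-s\alpha'(0)|\le\Lambda s^2/2.
\end{equation}

(a) We treat the edge $\{y=0\}$; the other edge is handled in the same way. Start a geodesic at $(p,u(p))$ in the direction of $-\nabla_My$. Since $y\ge0$ on $M$, inequality~\eqref{geodesic} gives $s|\nabla_My|\le y(p)+\Lambda s^2/2$ for every small fixed $s$. Thus $|\nabla_My|\to0$, that is, $|\nu\cdot\ee_2|\to1$. In particular, $u_y$ has a fixed sign near the boundary point. The sign is positive because $u=-\infty$ there, so $\nu\to-\ee_2$.

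(b) Let $\eta(z)$ be the inward unit conormal of $M$ at $(0,0,z)$. It is horizontal. The function $\nu_3=\nu\cdot\ee_3$ is positive on the graph, vanishes on $Z$, and satisfies the Jacobi equation
\[
 \Delta_M\nu_3-\nabla_Mz\cdot\nabla_M\nu_3+|A|^2\nu_3=0.
\]
By the Hopf lemma, $\lambda:=\partial_\eta\nu_3>0$ on $Z$. Since $d\nu$ is symmetric, along $Z$ we have $\partial_z\nu\cdot\eta=\lambda$, and also $\partial_z\nu\cdot\ee_3=0$. Therefore
\begin{equation}\label{twist}
 \det d\nu=-\lambda^2\ne0\quad\text{and}\quad\eta'=-\lambda\nu\qquad\text{on }Z.
\end{equation}

Fix $0<s<w/2$ with $\Lambda s\le1/2$. Follow the geodesic from $(0,0,z)$ in the direction $\eta(z)$ for length $s$. By~\eqref{geodesic}, it does not return to $\partial M$, and it ends at a point $(q,u(q))$ with
\[
 |q-s\eta(z)|\le s/4,\qquad |u(q)-z|\le s.
\]
As $z\to\pm\infty$ we have $u(q)\to\pm\infty$. By (A1), $q$ then approaches the positive or the negative $x$-axis, respectively. Hence $\eta\cdot\ee_1$ is positive for $z\gg0$ and negative for $z\ll0$.

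Let $z_0$ be the largest zero of $\eta\cdot\ee_1$. At $P=(0,0,z_0)$ we have $\nu=\pm\ee_1$ and $\eta'\cdot\ee_1\ge0$, so $\nu(P)=-\ee_1$ by~\eqref{twist}. Also by~\eqref{twist}, $\nu$ maps a neighborhood of $P$ in $M$ diffeomorphically onto a neighborhood of $-\ee_1$ in the closed upper hemisphere. For large $\sigma$, the latter contains $(-\sigma,0,1)/\sqrt{1+\sigma^2}$. The preimage of this vector projects to the required point $p_\sigma$.
\end{proof}

\section{A Non-Tangency Theorem}\label{tangency-section}

Suppose that two solutions $u$ and $g$ have the same gradient but different Hessians at $p$. By~\eqref{pde}, the nonzero matrix $D^2(u-g)(p)$ has zero trace with respect to a positive definite form, so its determinant is negative. We then call $p$ a {\bf saddle} of $u-g$. By the implicit function theorem, a saddle persists, and moves continuously, when $g$ is composed with a rigid motion close to the identity.

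\begin{theorem}\label{no-saddle}
Let $u$ be admissible of width $w\le\infty$. Let $g:\RR\times(b,c)\to\RR$ be a translate of a tilted grim reaper $\gamma_\sigma$ or of an admissible solution of finite width. If
\[
 b<0<c<w,
\]
then $u-g$ has no saddle.
\end{theorem}

\begin{proof}
Suppose that $p_0$ is a saddle. After adding a constant to $g$, we have $u(p_0)=g(p_0)$. There is an $a\in[-\infty,\infty)$ such that $g(x,c)=+\infty$ for $x<a$ and $g(x,c)=-\infty$ for $x>a$. Fix $x_0>1+\max\{0,a,x(p_0)\}$. Then~\eqref{right-end} holds, and we fix $\delta$ and $R>x_0$ as in Theorem~\ref{no-path}.

Let $\Rr_\eps$ be counterclockwise rotation about the origin $O$ by a small angle $\eps>0$, and put $g_\eps=g\circ\Rr_{-\eps}$. Let $T$ be the open triangle bounded by the lines
\[
 \{y=0\},\qquad \Rr_\eps\{y=c\},\qquad \{x=R+1\}.
\]
We call its closed sides the lower, upper, and right sides. The lower and upper sides meet at $K=(-c/\sin\eps,0)$. If $\eps$ is small, then $\overline T$ lies strictly below $\{y=w\}$ and strictly above $\Rr_\eps\{y=b\}$. Furthermore, $u-g_\eps$ has a saddle $p_\eps\in T$, with $p_\eps\to p_0$ as $\eps\to0$. Its value $t_\eps$ at $p_\eps$ tends to $0$. Put
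\[
 h=u-g_\eps-t_\eps:T\to\RR.
\]

Let $V=\Rr_\eps(a,c)$ if $a$ is finite, and let $V=K$ if $a=-\infty$. For small $\eps$, the point $V$ lies on the upper side. Let $E$ be the open arc of $\partial T$ that runs from $V$ to $O$ and avoids the right side (Figure~\ref{triangle}). Then $h$ has boundary value $-\infty$ on $E$. At all points of the lower and upper sides outside $\overline E$, it has boundary value $+\infty$.

\begin{figure}[ht]
\begin{tikzpicture}[scale=0.85]
\draw (0,0) -- (10,0) -- (10,2.5) -- cycle;
\draw[line width=2pt] (6,0) -- (0,0) -- (5,1.25);
\fill (6,0) circle (2.5pt) node[below] {$O$};
\fill (5,1.25) circle (2.5pt) node[above] {$V$};
\node[left] at (0,0) {$K$};
\node[below] at (3,0) {$-\infty$};
\node[below] at (8,0) {$+\infty$};
\node[above] at (2.5,0.75) {$-\infty$};
\node[above] at (7.5,2) {$+\infty$};
\node[right] at (10,1.25) {$x=R+1$};
\node at (7.5,0.9) {$T$};
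\end{tikzpicture}
\caption{Boundary values of $h$ when $a$ is finite. The heavy arc is $E$. When $a=-\infty$, the point $V$ coincides with $K$.}
\label{triangle}
\end{figure}

\begin{claim}\label{one}
Only one component of $\{h<0\}$ has a point of the lower or upper side in its closure.
\end{claim}

\begin{proof}
Since $E$ is connected, the points of $T$ near $E$ lie in a single component $\Omega_0$ of $\{h<0\}$. Any other component can approach the lower and upper sides only at $O$ or $V$. We show that, near each of these two points, $T$ is swept out by short arcs that start on $E$ and contain exactly one zero of $h$. Along such an arc $h$ runs from $-\infty$ to $+\infty$, so its negative part lies in $\Omega_0$. This will prove the claim.

Near $O$, the graph of $g_\eps+t_\eps$ is smooth and crosses $Z$ transversally at one point $P$. By (A3), near $P$ it meets the closure of the graph of $u$ in a single smooth arc, which starts at $P$ and is not vertical there. The zeros of $h$ near $O$ are the projection of this arc. Hence each small semicircle about $O$ contains exactly one zero.

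If $a$ is finite, the same argument works at $V$, with the roles of $u$ and $g_\eps$ exchanged.

If $a=-\infty$, then $V=K$. As we approach $K$, the upward normals of $u$ and $g_\eps$ tend to $-\ee_2$ and $\Rr_\eps\ee_2$, respectively. This follows from Lemma~\ref{normal}(a), or from the formula for $\gamma_\sigma$ when $g$ is a grim reaper. Thus $h_y>0$ near $K$, and we can use the vertical segments that cross $T$.
\end{proof}

\begin{claim}\label{two}
At least two components of $\{h<0\}$ have $p_\eps$ in their closures.
\end{claim}

\begin{proof}
Around the saddle $p_\eps$, there are four sectors on which $h$ is alternately negative and positive. Suppose that both negative sectors lie in one component. Then there is a simple closed curve in $\{h<0\}\cup\{p_\eps\}$ that passes through $p_\eps$ from one negative sector to the other. It encloses points at which $h>0$, which violates the maximum principle.
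\end{proof}

By the two claims, some component $\Omega$ of $\{h<0\}$ has $p_\eps$ in its closure and stays away from the lower and upper sides. By the maximum principle, $\overline\Omega$ is not contained in $T$, so it meets the right side. Since $x(p_\eps)<x_0$, it follows that $\Omega$ contains a path $\Gamma$ in $\{x_0\le x\le R\}$ from $\{x=x_0\}$ to $\{x=R\}$. For $p\in\Gamma$ and $p'=\Rr_{-\eps}p$, we have
\[
 u(p)<g(p')+t_\eps,\qquad |p-p'|\le\eps|p|.
\]
Here $|p|$ is bounded independently of $\eps$, because $R$ was chosen first. Thus~\eqref{below} holds when $\eps$ is small, contrary to Theorem~\ref{no-path}.
\end{proof}

\section{Uniqueness for Pitchforks and Translating Helicoids}\label{uniqueness-section}

\begin{theorem}\label{unique}
Two admissible solutions $f_1$ and $f_2$ of the same finite width $w$ differ by a constant.
\end{theorem}

We do not assume that $f_1$ and $f_2$ have the same value of $a$ in (A2); that is part of the conclusion.

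\begin{proof}
By Lemma~\ref{normal}(b), for large $\sigma$ the maps $Df_1$ and $Df_2$ have smooth local inverses $P_1$ and $P_2$ on a common disk $U$ about $(\sigma,0)$. We claim that
\begin{equation}\label{hessians}
 D^2f_1(P_1(\xi))=D^2f_2(P_2(\xi))\qquad\text{for all }\xi\in U.
\end{equation}
If this fails at $\xi$, then $f_1-f_2(\cdot+v)$ has a saddle for $v=P_2(\xi)-P_1(\xi)$. Since saddles persist, we can perturb $v$ so that $y(v)\ne0$. After exchanging $f_1$ and $f_2$ if necessary, we have $0<y(v)<w$. Then $g=f_2(\cdot+v)$ has domain $\RR\times(-y(v),w-y(v))$, and the saddle of $f_1-g$ contradicts Theorem~\ref{no-saddle}.

By~\eqref{hessians}, $DP_1=DP_2$, so $P_2-P_1$ is a constant vector $v$. Hence $f_1-f_2(\cdot+v)$ has zero gradient on the open set $P_1(U)$. By analyticity, it is constant on the whole overlap of the two strips. If $y(v)\ne0$, then along an edge of the overlap one function is finite and the other is infinite, which is impossible. Thus $y(v)=0$, and now (A1) forces $x(v)=0$.
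\end{proof}

\section{Nonexistence of the Yeti}\label{yeti-section}

\begin{theorem}\label{yeti}
No admissible solution has infinite width.
\end{theorem}

\begin{proof}
Suppose that $u$ is such a solution. By Lemma~\ref{normal}(b), there are a $\sigma>0$ and a point $p$ such that
\[
 y(p)<\pi/2,\qquad Du(p)=(\sigma,0),\qquad \det D^2u(p)\ne0.
\]
Let $g=\gamma_\sigma(\cdot-p)$. Then $Dg(p)=(\sigma,0)$ and $\det D^2g(p)=0$, so $p$ is a saddle of $u-g$. The domain of $g$ is $\RR\times(b,c)$, where
\[
 b=y(p)-\pi\kappa/2<0<y(p)+\pi\kappa/2=c<\infty.
\]
This contradicts Theorem~\ref{no-saddle}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Theorem~\ref{yeti} removes the yeti from the list in Theorem~\ref{known}(a), leaving the five families. A translating helicoid or a pitchfork is generated by Schwarz reflection from the graph of an admissible solution, so Theorem~\ref{unique} gives Assertion~(i). Assertions (ii) and (iii) are Theorem~\ref{known}(b).
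\end{proof}

\end{document}
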